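\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\sour}{\operatorname{\boldsymbol s}}
\newcommand{\ran}{\operatorname{\boldsymbol r}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathscr G}
\newcommand{\XX}{\mathcal X}
\newcommand{\inv}{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title[The homology sequence of a self-similar action]{A short proof of the
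homology exact sequence for self-similar actions of groups and groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{self-similar group, self-similar groupoid, groupoid homology, transfer}
\subjclass[2020]{20J05, 22A22}

\begin{document}

\begin{abstract}
Miller and Steinberg found a long exact sequence relating the homology of the
ample groupoid of a self-similar action to the homology of the acting group or
groupoid. We give a short direct proof of their theorem, for arbitrary discrete
groupoids, graphs and coefficient groups, and with no Hausdorff assumption. The
sequence comes from one explicit short exact sequence of chain complexes, whose
exactness is checked by summing a geometric series and applying K\"onig's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A self-similar action of a group $G$ on the words over a finite alphabet $X$
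determines an ample groupoid $\GG_{(G,X)}$, introduced by
Nekrashevych~\cite{Nek}. The construction was carried over to groups acting on
graphs by Exel and Pardo~\cite{EP}, and self-similar actions of groupoids were
introduced in~\cite{LRRW}. The resulting groupoids include those of directed
graphs and of Katsura algebras. They are frequently non-Hausdorff, as happens for
the Grigorchuk group.

Their homology was at first studied one family at a time. Matui~\cite{Matui}
treated finite graphs, Ortega~\cite{Ortega} treated Katsura groupoids, and Ortega
and Sanchez~\cite{OS} obtained partial results for the infinite dihedral group;
see also Deaconu~\cite{Deaconu}. Miller and Steinberg~\cite{MS} then reduced the
general problem to group homology. For groups their theorem reads as follows.

\begin{thmx}[Miller--Steinberg]\label{t:A}
Suppose that $G$ acts self-similarly on a finite nonempty alphabet $X$. Choose a
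set $T$ of orbit representatives in $X$, and for $x\in T$ define
$\sigma_x\colon G_x\to G$ on the stabilizer of $x$ by $\sigma_x(g)=g|_x$. For
every abelian group $A$ there is a long exact sequence
\[
\cdots\to H_n(G,A)\xrightarrow{\id-\Phi_n}H_n(G,A)\to H_n(\GG_{(G,X)},A)
\to H_{n-1}(G,A)\to\cdots
\]
in which $\Phi_n=\sum_{x\in T}H_n(\sigma_x,A)\circ\tr^G_{G_x}$.
\end{thmx}

The general form~\cite[Theorem~5.1 and Corollary~5.2]{MS} allows any discrete
groupoid acting on any graph, sources and infinite receivers included. We reprove
it in that generality as Theorem~\ref{t:main} and Corollary~\ref{c:groups}. The
companion sequence in K-theory is obtained in~\cite{MS} by applying a theorem of
Katsura~\cite{Katsura}. It is independent of the homology theorem, and we do not
revisit it.

The original proof goes through the universal groupoid of an inverse semigroup.
It combines the exact sequence of a closed invariant set, established there for
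non-Hausdorff groupoids, with Miller's discretisation
theorem~\cite[Example~3.10]{Miller} and Morita invariance. The middle map is then
computed by means of a pair of \'etale correspondences modelled on Rukolaine
idempotents. Li and Miller~\cite[Example~6.10]{LM} recently recovered the group
case from their theory of independent resolutions, again using discretisation.
Arnone, Corti\~nas and Mukherjee~\cite{ACM} give a proof through Hochschild
homology for pseudofree actions of groups on row-finite graphs that fix the
vertices.

Our argument needs none of these tools. Let $G$ act self-similarly on a graph
$E$, with ample groupoid $\GG$, and let $\Lambda$ be the category generated by
$G$ and the paths of $E$. Tuples $(\xi_0,\dots,\xi_n)$ of arrows of $\Lambda$
with a common source, taken up to right multiplication by $G$, span a complex
$D_\bullet$ that computes $H_\bullet(G,A)$. Each tuple names a compact open set
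of composable $n$-tuples in $\GG$, and this gives a chain map $\pi$ to the
complex $C_\bullet(\GG,A)$ defining the homology of $\GG$. On the subcomplex
$D^\reg_\bullet$ of tuples with regular source, appending one edge in all
possible ways defines a subdivision map $\Delta$.

\begin{thmx}\label{t:B}
For every self-similar groupoid action and every abelian group $A$, the sequence
of chain complexes
\[
0\longrightarrow D^\reg_\bullet\xrightarrow{\ \id-\Delta\ }D_\bullet
\xrightarrow{\ \pi\ }C_\bullet(\GG,A)\longrightarrow 0
\]
is exact.
\end{thmx}

The idea is that a solution of $(\id-\Delta)b=c$ has to be
$b=c+\Delta c+\Delta^2c+\cdots$. The coefficients of this series converge to the
values of $\pi(c)$, and so when $\pi(c)=0$, K\"onig's lemma forces the series to
terminate. The theorem of Miller and Steinberg is the associated long exact
sequence. Because we use homogeneous coordinates, the transfer and the virtual
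endomorphisms can be read off directly from $\Delta$.

The complex $D_\bullet$ is the bar complex of the discrete groupoid used
in~\cite{Miller,MS}, and the sequence in Theorem~\ref{t:B} is implicit in the
proof in~\cite{MS}. Our contribution is the direct verification of its exactness
and the direct identification of its first map. In degree $0$, presenting
functions on a totally disconnected space by cylinder sets and covering relations
is a familiar idea, developed systematically by Li and Norling~\cite{LN}. Our
coordinates on $\GG$ are those of Spielberg~\cite{Spielberg} for left
cancellative categories. From~\cite{MS} and~\cite{Miller} we take only
definitions.

\section{Self-similar actions and their groupoids}

This section fixes notation. There are no countability, faithfulness or
pseudofreeness assumptions anywhere in the paper.

\subsection{Self-similar groupoid actions}

Let $G$ be a discrete groupoid and let $E$ be the edge set of a graph with vertex
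set $G^0$. Range and source are written $\ran$ and $\sour$, and $vE=\ran\inv(v)$.
Paths $e_1e_2\cdots$ satisfy $\sour(e_i)=\ran(e_{i+1})$, and vertices are paths
of length $0$. A \emph{prefix} of a path is a finite initial segment, possibly
the whole path.

\begin{Def}
A \emph{self-similar action} of $G$ on $E$ is an action $e\mapsto g(e)$ by
bijections $\sour(g)E\to\ran(g)E$, together with arrows
$g|_e\colon\sour(e)\to\sour(g(e))$ of $G$ such that $(hg)|_e=h|_{g(e)}\,g|_e$. A
vertex $v$ is \emph{regular} if $0<|vE|<\infty$, and \emph{singular} otherwise.
\end{Def}

The set $G^0_\reg$ of regular vertices is invariant, and $G_\reg$ is the
reduction of $G$ to it. The rules $g(ep)=g(e)\,g|_e(p)$ and $g|_{ep}=(g|_e)|_p$
extend the action to all paths and the sections to finite paths. The formal
products $pg$, with $p$ a finite path and $\ran(g)=\sour(p)$, form a category
$\Lambda$ in which $gp=g(p)\,g|_p$. It contains $G$ and the finite paths, and $G$
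acts freely on it from the right. The elements $eg$ with $e\in E$ form the
\emph{correspondence} $\XX$ of the action. Every $G$-$G$-biset with free right
action arises in this way, by choosing a transversal $E$, so this setting is that
of~\cite[Section~2.1]{MS}.

\subsection{The ample groupoid}

The boundary path space $\partial E$ consists of the infinite paths and the
finite paths with singular source. It is Hausdorff, the \emph{cylinders}
$p\partial E$ are compact open, and the sets
$p\partial E\setminus\bigcup_{e\in F}pe\partial E$ with $F$ finite form a basis.
Any two cylinders are nested or disjoint, and
\begin{equation}\label{eq:regular}
v\partial E=\bigsqcup_{e\in vE}e\partial E\qquad(v\in G^0_\reg).
\end{equation}
An element $\lambda=pg$ of $\Lambda$ acts by the homeomorphism
$z\mapsto\lambda\cdot z=p\,g(z)$ from $\sour(\lambda)\partial E$ onto
$p\partial E$.

The inverse semigroup of the action has nonzero elements $\alpha\beta^*$, where
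$\alpha,\beta\in\Lambda$ have the same source and
$(\alpha g)(\beta g)^*=\alpha\beta^*$. Each is uniquely of the form $\alpha p^*$
with $p$ a path. It acts on $\partial E$ by
$\alpha\beta^*\colon\beta\cdot z\mapsto\alpha\cdot z$, and $\GG$ is the
transformation groupoid of this action. Thus two elements $s,t$ have the same
germ at $x$ exactly when $suu^*=tuu^*$ for some prefix $u$ of $x$. Write
$[\alpha,\beta;z]$ for the germ of $\alpha\beta^*$ at $\beta\cdot z$. Since
$\alpha p^*(pw)(pw)^*=(\alpha w)(pw)^*$, the definition of $\GG$ unwinds as
follows.
\begin{enumerate}
\item[(G1)] The arrow $[\alpha,\beta;z]$ goes from $\beta\cdot z$ to
$\alpha\cdot z$, and
\[
[\alpha,\beta;z][\beta,\gamma;z]=[\alpha,\gamma;z],\qquad
[\alpha\lambda,\beta\lambda;z]=[\alpha,\beta;\lambda\cdot z].
\]
\item[(G2)] Every arrow is $[\alpha,p;z]$ for some path $p$. For paths $p,q$, we
have $[\alpha,p;z]=[\beta,q;y]$ if and only if $pz=qy$ and some prefix $pw=qw'$
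of this boundary path satisfies $\alpha w=\beta w'$. All longer prefixes then do
so as well.
\item[(G3)] The map $z\mapsto[\alpha,\beta;z]$ is a homeomorphism from
$\sour(\alpha)\partial E$ onto an open subset of $\GG$.
\end{enumerate}

\subsection{Homology}

Fix an abelian group $A$, and let $\GG^n$ be the space of composable $n$-tuples.
The group $C_n(\GG,A)$ consists of the functions $\GG^n\to A$ that are finite
sums of functions $a1_K$, with $a\in A$ and $K$ compact, open and Hausdorff. The
boundary is $\sum_i(-1)^i(d_i)_*$, where the $d_i$ are the face maps of the nerve
and $(d_i)_*$ sums over fibres. The homology of this complex is
$H_\bullet(\GG,A)$; see~\cite{CM,Matui}.

For the discrete groupoid $G$ and a left $G$-module $M$, one has
$H_n(G;M)=H_n(P_\bullet\otimes_GM)$ for any projective resolution $P_\bullet$ of
the trivial right module $\Z$. Trivial modules take the same value at every
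vertex, and $H_n(G,A)$ is the case $M=A$.

We need two formulas from group homology~\cite[Sections~III.8 and~III.9]{Brown}.
A homomorphism $f\colon H\to K$ acts on homology through any
augmentation-preserving chain map $\tau$ of projective resolutions with
$\tau(\xi h)=\tau(\xi)f(h)$. If $H\leq K$ has finite index and $P_\bullet$ is a
projective resolution over $K$, then the transfer $\tr^K_H$ is induced by
\begin{equation}\label{eq:transfer}
P_\bullet\otimes_KA\to P_\bullet\otimes_HA,\qquad
\xi\otimes a\mapsto\sum_{kH\in K/H}\xi k\otimes a.
\end{equation}

\section{The short exact sequence}

\subsection{The subdivision map}

Let $\Lambda_n$ be the set of tuples $\xi=(\xi_0,\dots,\xi_n)$ of elements of
$\Lambda$ with a common source $\sour(\xi)$. Put
$\xi\lambda=(\xi_0\lambda,\dots,\xi_n\lambda)$ when $\ran(\lambda)=\sour(\xi)$,
and let $d_i$ delete the entry $\xi_i$. Then $P_n=\Z\Lambda_n$, with boundary
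$\sum_i(-1)^id_i$, is a complex of right $G$-modules. These are projective
because $G$ acts freely. The part $P_\bullet(v)$ with source $v$ is the complex
of all tuples from the nonempty set $\Lambda v$, so it resolves $\Z$. Hence
$P_\bullet$ is a projective resolution of $\Z$ over $G$, and
$P^\reg_\bullet=\bigoplus_{v\in G^0_\reg}P_\bullet(v)$ is one over $G_\reg$.
Putting $D_\bullet=P_\bullet\otimes_GA$ and
$D^\reg_\bullet=P^\reg_\bullet\otimes_GA\subseteq D_\bullet$, we obtain
\begin{equation}\label{eq:homologyD}
H_n(D_\bullet)=H_n(G,A),\qquad H_n(D^\reg_\bullet)=H_n(G_\reg,A).
\end{equation}
Define
\[
\Delta\colon D^\reg_\bullet\to D_\bullet,\qquad
\Delta(\xi\otimes a)=\sum_{e\in\sour(\xi)E}\xi e\otimes a.
\]
This is well defined because $\xi ge\otimes a=\xi\,g(e)\otimes a$ and
$e\mapsto g(e)$ is a bijection. It commutes with deleting entries, so it is a
chain map.

Each $G$-orbit in $\Lambda_n$ contains exactly one tuple whose last entry is a
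path. Let $\Sigma_n$ be the set of these tuples. We regard $D_n$ as the group of
finitely supported functions $\Sigma_n\to A$. For $\eta,\xi\in\Sigma_n$, write
$\eta\leq\xi$ if $\xi=\eta w$ for a path $w$. The last entries determine $w$. If
$w$ is an edge, call $\xi$ a \emph{child} of $\eta$ and $\eta$ a \emph{parent} of
$\xi$. A tuple may have many parents. In these terms,
\begin{equation}\label{eq:parents}
(\Delta b)(\xi)=\sum_{\zeta\text{ a parent of }\xi}b(\zeta)
\qquad(b\in D^\reg_n).
\end{equation}

\subsection{Cylinders in the nerve}

For $\xi\in\Lambda_n$ and $z\in\sour(\xi)\partial E$, put
\[
[\xi;z]=\bigl([\xi_0,\xi_1;z],\dots,[\xi_{n-1},\xi_n;z]\bigr)\in\GG^n,
\]
to be read as $\xi_0\cdot z$ when $n=0$. Let $Z(\xi)$ be the set of these points.
For $n\geq1$ it is the intersection of $\GG^n$ with a product of open sets as in
(G3). So for every $n$, the map $z\mapsto[\xi;z]$ is a homeomorphism of
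$\sour(\xi)\partial E$ onto the compact open set $Z(\xi)$. By (G1),
\[
[\xi\lambda;z]=[\xi;\lambda\cdot z],\qquad d_i[\xi;z]=[d_i\xi;z].
\]
Thus $Z(\xi g)=Z(\xi)$, the subset $Z(\xi w)$ of $Z(\xi)$ corresponds to the
cylinder $w\partial E$, and $d_i$ maps $Z(\xi)$ bijectively onto $Z(d_i\xi)$. In
particular, we have a chain map
\[
\pi\colon D_\bullet\to C_\bullet(\GG,A),\qquad \pi(\xi\otimes a)=a1_{Z(\xi)}.
\]

\begin{Lemma}\label{l:germs}
The sets $Z(\xi)$ with $\xi\in\Sigma_n$ cover $\GG^n$. For
$\xi,\eta\in\Sigma_n$, the point $[\xi;z]$ lies in $Z(\eta)$ if and only if
$\eta\leq\xi w$ for some prefix $w$ of $z$.
\end{Lemma}
\begin{proof}
Both claims are clear for $n=0$, so let $n\geq1$. Given
$(\gamma_1,\dots,\gamma_n)\in\GG^n$, the products $\gamma_{i+1}\cdots\gamma_n$
for $0\leq i<n$ have a common source $x$. By (G2) each has the form
$[\xi_i,p;z]$ with $x=pz$. By (G1) we may lengthen the prefix $p$, so one $p$
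serves for all $i$. With $\xi_n=p$ we get $\gamma_i=[\xi_{i-1},\xi_i;z]$ for all
$i$, proving the first claim.

If $z=wx$ and $\xi w=\eta w'$, then $[\xi;z]=[\eta;w'x]\in Z(\eta)$. Conversely,
suppose that $[\xi;z]=[\eta;y]$. Multiplying the last $n-i$ coordinates gives
$[\xi_i,\xi_n;z]=[\eta_i,\eta_n;y]$ for each $i<n$. By (G2), a long enough prefix
$\xi_nw=\eta_nw'$ of $\xi_nz$ satisfies $\xi_iw=\eta_iw'$ for all $i$. Hence
$\eta\leq\xi w$.
\end{proof}

\subsection{Exactness}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Fix $n$. By \eqref{eq:regular}, $Z(\xi)=\bigsqcup_eZ(\xi e)$ when $\sour(\xi)$ is
regular, so $\pi\circ(\id-\Delta)=0$.

\emph{The map $\id-\Delta$ is injective.} If $0\neq b\in D^\reg_n$, take
$\xi\in\supp b$ with shortest last entry. Then $(\Delta b)(\xi)=0$ by
\eqref{eq:parents}, so $b\neq\Delta b$.

\emph{The map $\pi$ is surjective.} Let $K\subseteq\GG^n$ be compact, open and
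Hausdorff. By Lemma~\ref{l:germs}, it is a finite union of compact open sets,
each inside some $Z(\xi)$. These are closed in $K$, so we can make them disjoint,
and it suffices to treat $K\subseteq Z(\xi)\cong\sour(\xi)\partial E$. Such a set
lies in the Boolean algebra generated by the cylinders $Z(\xi w)$. As these are
nested or disjoint, the integer span of their indicator functions is a ring, and
so it contains $1_K$. Therefore $a1_K$ is in the image of $\pi$.

\emph{Exactness in the middle.} Let $c\in D_n$ with $\pi(c)=0$, and define a
function $b\colon\Sigma_n\to A$ by
\[
b(\xi)=\sum_{\eta\leq\xi}c(\eta).
\]
If $\xi=\eta we$ with $e$ an edge, then $\zeta=\eta w$ is the only parent of
$\xi$ with $\eta\leq\zeta$. Grouping terms accordingly gives
\begin{equation}\label{eq:recursion}
b(\xi)=c(\xi)+\sum_{\zeta\text{ a parent of }\xi}b(\zeta),
\end{equation}
with finitely many nonzero summands. Since $\supp c$ is finite,
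Lemma~\ref{l:germs} shows that for all $\xi\in\Sigma_n$ and
$z\in\sour(\xi)\partial E$,
\begin{equation}\label{eq:limit}
b(\xi w)=\pi(c)([\xi;z])=0\quad\text{for all long enough prefixes $w$ of $z$,}
\end{equation}
where $w=z$ counts as long enough if $z$ is finite.

Let $B=\supp b$. If $\sour(\xi)$ is singular, then it is a boundary path of
length $0$, and \eqref{eq:limit} gives $b(\xi)=0$. So each element of $B$ has
regular source, and hence finitely many children. By \eqref{eq:recursion}, each
element of $B\setminus\supp c$ has a parent in $B$. Parents have shorter last
entries, so all of $B$ is reached from the finite set $B\cap\supp c$ by
repeatedly passing to children within $B$. If $B$ were infinite, K\"onig's lemma
would give an infinite chain $\xi,\ \xi e_1,\ \xi e_1e_2,\dots$ in $B$,
contradicting \eqref{eq:limit} for $z=e_1e_2\cdots$. Thus $b\in D^\reg_n$, and
\eqref{eq:parents} and \eqref{eq:recursion} say that $c=(\id-\Delta)b$.
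\end{proof}

\section{Main theorems}

It remains to recognise the map $\Phi_n\colon H_n(G_\reg,A)\to H_n(G,A)$ induced
by $\Delta$. In~\cite{MS} it is described first as the map $H_n(\XX_\reg,A)$
attached to the correspondence $\XX_\reg=\{x\in\XX\mid\ran(x)\in G^0_\reg\}$, and
then in terms of transfers. We check both descriptions. The second check does not
depend on the first, and it is the only one needed for Theorem~\ref{t:A}.

Let us recall the definition of $H_n(\XX_\reg,A)$ from~\cite{Miller}; see
also~\cite[Section~4.3]{MS}. The functor $\Ind M=\Z\XX_\reg\otimes_GM$ is exact,
since $G$ acts freely on the right of $\XX_\reg$. The map
$[x\otimes m]\mapsto[m]$ on coinvariants extends to a morphism of
$\delta$-functors $H_\bullet(G_\reg;\Ind M)\to H_\bullet(G;M)$. The extension is
unique, because left derived functors are universal~\cite[Theorem~2.4.7]{Weibel}.
One takes $M=A$ and precomposes with the map induced by $A\to\Ind A$, given at a
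regular vertex $v$ by $a\mapsto\sum_{e\in vE}e\otimes a$.

\begin{Thm}\label{t:main}
For any self-similar action of a discrete groupoid $G$ on a graph and any abelian
group $A$, there is a long exact sequence
\[
\cdots\to H_{n+1}(\GG,A)\to H_n(G_\reg,A)\xrightarrow{\id-\Phi_n}H_n(G,A)
\to H_n(\GG,A)\to\cdots
\]
ending in $H_0(\GG,A)\to0$. Here $\id$ is induced by the inclusion
$G_\reg\subseteq G$, and $\Phi_n=H_n(\XX_\reg,A)$.
\end{Thm}
\begin{proof}
The sequence is given by Theorem~\ref{t:B} and \eqref{eq:homologyD}. To identify
$\Phi_n$, consider the chain map
\[
P^\reg_\bullet\otimes_{G_\reg}\Ind M\to P_\bullet\otimes_GM,\qquad
\xi\otimes x\otimes m\mapsto\xi x\otimes m.
\]
It is natural in $M$ and both sides are exact in $M$, so it induces a morphism of
$\delta$-functors. On $H_0$ it is $[x\otimes m]\mapsto[m]$, so it is the morphism
recalled above. For $M=A$, its composite with
$\xi\otimes a\mapsto\sum_e\xi\otimes e\otimes a$ is $\Delta$.
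\end{proof}

Now choose a set $T^0$ of representatives for the $G$-orbits of vertices, and for
each vertex $u$ an arrow $h_u\colon t(u)\to u$ with $t(u)\in T^0$. For regular
$v\in T^0$, choose a set $T_v$ of representatives for the orbits of the isotropy
group $G^v_v$ on $vE$. For $e\in T_v$, with stabilizer $G_e\leq G^v_v$ and source
$u$, define a homomorphism
\[
\sigma_e\colon G_e\to G^{t(u)}_{t(u)},\qquad \sigma_e(g)=h_u\inv\,g|_e\,h_u.
\]

\begin{Cor}\label{c:groups}
Under the decomposition $H_n(G,A)=\bigoplus_{v\in T^0}H_n(G^v_v,A)$, the group
$H_n(G_\reg,A)$ is the sum of the terms with $v$ regular, and on such a term
\[
\Phi_n=\sum_{e\in T_v}H_n(\sigma_e,A)\circ\tr^{G^v_v}_{G_e}.
\]
On bar complexes, $\Phi_n$ is induced by the map sending a vertex $v$ to
$\sum_{e\in vE}\sour(e)$ in degree $0$, and given in degree $n\geq1$ by
\begin{equation}\label{eq:bar}
(g_1,\dots,g_n)\mapsto\sum_{e\in\sour(g_n)E}
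\bigl(g_1|_{g_2\cdots g_n(e)},\dots,g_{n-1}|_{g_n(e)},g_n|_e\bigr).
\end{equation}
\end{Cor}
\begin{proof}
Each $P_\bullet(v)$ is a free resolution of $\Z$ over $G^v_v$, and
$D_\bullet=\bigoplus_{v\in T^0}P_\bullet(v)\otimes_{G^v_v}A$. This gives the
decomposition. Let $e\in T_v$ have source $u$. The chain map
$P_\bullet(v)\to P_\bullet(t(u))$, $\xi\mapsto\xi eh_u$, preserves augmentations
and satisfies $\xi geh_u=\xi eh_u\sigma_e(g)$ for $g\in G_e$, so it induces
$H_n(\sigma_e,A)$. Its composite with the transfer \eqref{eq:transfer} sends
$\xi\otimes a$ to
\[
\sum_{gG_e\in G^v_v/G_e}\xi geh_u\otimes a
=\sum_{gG_e\in G^v_v/G_e}\xi\,g(e)\otimes a.
\]
Summing over $e\in T_v$ yields $\Delta(\xi\otimes a)$.

The tuples with all entries in $G$ span the homogeneous bar resolution inside
$P_\bullet$, with $(g_1,\dots,g_n)$ corresponding to
$\xi=(g_1\cdots g_n,\dots,g_n,\sour(g_n))$. Applying $pg\mapsto g$ to each entry
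is an equivariant retraction onto this subresolution, and so induces the
canonical identification on homology. The retraction sends $\xi e$ to
$((g_1\cdots g_n)|_e,\dots,g_n|_e,\sour(e))$. By the cocycle identity, this
corresponds to the term indexed by $e$ in \eqref{eq:bar}. The same computation
covers degree $0$.
\end{proof}

To write \eqref{eq:bar} on the bar complexes of the isotropy groups, apply the
equivalence $g\mapsto h_{\ran(g)}\inv gh_{\sour(g)}$ to each entry.

\begin{proof}[Proof of Theorem~\ref{t:A}]
The graph has edge set $X$ and a single vertex, which is regular. Apply
Theorem~\ref{t:main} and Corollary~\ref{c:groups} with $h_u=1$.
\end{proof}

For $A=\Z$ and $|X|\geq2$, the map $\id-\Phi_0$ is multiplication by $1-|X|$ and
is injective. So, as in~\cite[Corollary~5.4]{MS}, we obtain
$H_0(\GG)\cong\Z/(|X|-1)\Z$ and $H_1(\GG)\cong\coker(\id-\Phi_1)$, where
$\Phi_1[g]=\sum_{x\in X}[g|_x]$ on the abelianization of $G$.

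\begin{Rmk}
One may replace $G^0_\reg$ by any invariant subset $R\subseteq G^0_\reg$, and
$\partial E$ by the space of infinite paths and finite paths with source outside
$R$. The proofs are unchanged. For $R=\emptyset$ the groupoid is the universal
groupoid of the inverse semigroup, and Theorem~\ref{t:B} says that $\pi$ is an
isomorphism. Thus the case of the discretisation theorem used in~\cite{MS} is a
by-product of the argument.
\end{Rmk}

\end{document}
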